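# Jerković's exact sequences from an ℓ-th root of the simple current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerković constructed long exact sequences of Feigin–Stoyanovsky type subspaces for all standard modules of type $A_\ell^{(1)}$, using Primc's monomial basis theorem. We prove his theorem, in every rank and at every level, without monomial bases. On these subspaces the simple current operator has an $\ell$-th root. This root gives a three-term exact sequence, and Jerković's sequence follows by applying it $\ell$ times. The only results we quote are the free fermion construction of the fundamental modules and complete reducibility.

## 1. Introduction

### The theorem

Fix $\ell\ge1$ and a level $k\ge1$. Let $\tilde{\mathfrak g}$ be the affine Lie algebra of $\mathfrak{sl}_{\ell+1}(\mathbb C)$. The elements $x_i(n)=E_{i,\ell+1}\otimes t^n$, for $1\le i\le\ell$ and $n\in\mathbb Z$, span a commutative subalgebra $\tilde{\mathfrak g}_1$. List those with $n<0$ in one sequence:
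$$y_{\ell p+r}=x_{r+1}(-p-1)\qquad(p\ge0,\ 0\le r<\ell),\qquad S=\mathbb C[y_0,y_1,\dots].$$

Throughout, $K=(k_0,\dots,k_\ell)$ is a tuple of nonnegative integers with sum $k$. Let $v_K$ be a highest weight vector of the standard module $L(k_0\Lambda_0+\dots+k_\ell\Lambda_\ell)$. The *Feigin–Stoyanovsky type subspace* is
$$W_K=U(\tilde{\mathfrak g}_1)v_K=Sv_K .$$
Let $v_j$ be a highest weight vector of $L(\Lambda_j)$. By complete reducibility we may take $v_K$ to be a tensor product containing $k_j$ copies of $v_j$ for each $j$. Different orderings are identified by permuting tensor factors.

Let $e_0,\dots,e_\ell$ be the unit vectors of $\mathbb Z^{\ell+1}$. Put
$$D(K)=\{i:0\le i<\ell,\ k_i>0\},\qquad K_I=K+\sum_{i\in I}(e_{i+1}-e_i)\quad\text{for } I\subseteq D(K).$$
Define an operator $\varphi$ on $\bigoplus_I W_{K_I}$ by
$$\varphi(fv_{K_I})=\sum_{i\in D(K)\setminus I}(-1)^{\#\{j\in I\,:\,j<i\}}\,fv_{K_{I\cup\{i\}}}\qquad(f\in S).\tag{1}$$
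The *simple current operator* $[\omega]$ is determined on $V=\bigoplus_{j=0}^{\ell}Sv_j$ by
$$[\omega]y_n=y_{n+\ell}[\omega],\qquad[\omega]v_0=v_\ell,\qquad[\omega]v_j=y_{j-1}v_{j-1}\quad(1\le j\le\ell).\tag{2}$$
These are the maps of [J]. We will also prove that they are well defined. Other normalizations of the root vectors only rescale the first map below.

**Theorem** (Jerković [J, Theorem 5.1]). *For every $K$, the following sequence is exact:*
$$0\to W_{(k_\ell,k_0,\dots,k_{\ell-1})}\xrightarrow{[\omega]^{\otimes k}}W_K\xrightarrow{\varphi}\bigoplus_{|I|=1}W_{K_I}\xrightarrow{\varphi}\bigoplus_{|I|=2}W_{K_I}\xrightarrow{\varphi}\cdots\xrightarrow{\varphi}W_{K_{D(K)}}\to0 .$$

### Previous work

For $\ell=1$ the theorem is due to Capparelli, Lepowsky and Milas [CLM]. They used a presentation of $W_K$ that goes back to Feigin and Stoyanovsky [FS]. Calinescu, Lepowsky and Milas [CaLM] later proved that presentation without bases.

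For general $\ell$, the only proof I know is Jerković's. It has three parts.

1. The $(k,\ell+1)$-admissible monomial vectors span $W_K$ (Primc [P1]).
2. They are linearly independent ([P1]; Primc gave a simpler proof with intertwining operators in [P2]).
3. Four lemmas partition these bases according to their initial conditions. An explicit preimage of each cocycle is then written down and checked by a sign computation [J, §5].

Jerković's recent recurrences in type $B_2^{(1)}$ [J2] also start from a basis theorem.

### What is new

The proof below uses none of these three parts, and no theory of intertwining operators. Put
$$\rho K=(k_1,\dots,k_\ell,k_0),\qquad K^+=(k_0-1,k_1+1,k_2,\dots,k_\ell),$$
with $W_{K^+}=0$ if $k_0=0$. We construct an operator $\tau$ with $\tau^\ell=[\omega]$ (§2), and prove directly that
$$0\to W_{\rho K}\xrightarrow{\tau^{\otimes k}}W_K\to W_{K^+}\to0$$
is exact (§3). This needs only the computation of one binomial coefficient, with no monomial order or straightening. The theorem then follows formally (§4). The basis theorem, which was the main input of the earlier proof, becomes a short corollary (§5).

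Several ideas are borrowed. Shifting indices by one rather than by $\ell$ occurs, for admissible configurations and their characters, in [FJLMM, §2.1]. The induction in Proposition 3 follows the pattern of the $\mathfrak{sl}_2$ argument in [CaLM]. The pigeonhole arguments in §3 are standard; see [P2]. The presentation in Proposition 3 is a known consequence of Primc's work, but here it is proved directly.

## 2. Level one

Let $\sigma$ be the algebra endomorphism of $S$ with $\sigma(y_n)=y_{n+1}$. Put
$$X_r=X_r(z)=\sum_{p\ge0}y_{\ell p+r}z^p\qquad(0\le r<\ell).$$

**Lemma 1.**

(a) *$X_rX_s$ acts as zero on $V$ for $0\le r,s<\ell$, and $y_rv_j=0$ for $r<j$.*

(b) *For $j<\ell$ there is an $S$-linear map $Sv_j\to Sv_{j+1}$ sending $v_j$ to $v_{j+1}$.*

(c) *There is an injective linear map $\tau:V\to V$ with*
$$\tau y_n=y_{n+1}\tau,\qquad\tau v_j=v_{j+1}\quad(j<\ell),\qquad\tau v_\ell=y_0v_0 .$$

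*Proof.* We recall the free fermion construction [KP; KR, Lecture 9]. Take generators $\psi_i(n),\psi_i^*(n)$, for $1\le i\le\ell+1$ and $n\in\mathbb Z$, whose only nonzero anticommutators are $\{\psi_i(n),\psi^*_i(n)\}=1$. The vacuum $|0\rangle$ is killed by $\psi_i(n)$ for $n\ge0$ and by $\psi_i^*(n)$ for $n<0$. The Fock space is freely generated from $|0\rangle$ by the exterior algebra on the remaining generators. It is a level one $\tilde{\mathfrak g}$-module in which
$$x_i(n)=\sum_{m\in\mathbb Z}\psi_i(m+n)\psi^*_{\ell+1}(m),$$
and $v_j=\psi_1(-1)\cdots\psi_j(-1)|0\rangle$ is a highest weight vector generating $L(\Lambda_j)$.

For $p\ge0$ and $0\le r<\ell$, put $\xi_{\ell p+r}=\psi_{r+1}(-p-1)$ and $\eta_p=\psi^*_{\ell+1}(p)$. Let $\mathcal E$ be the exterior algebra on the $\xi$'s and $\eta$'s, identified with $\mathcal E|0\rangle$. Every other fermion in the formula for $x_i(n)$ kills $\mathcal E|0\rangle$. So $y_n$ acts on $\mathcal E$ by multiplication, and
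$$y_n=\sum_{a+\ell b=n}\xi_a\eta_b,\qquad v_j=\xi_0\xi_1\cdots\xi_{j-1}.\tag{3}$$

(a) We have $X_r=(\sum_p\xi_{\ell p+r}z^p)(\sum_b\eta_bz^b)$, and the second factor has square zero. For $r<j$, the element $y_r=\xi_r\eta_0$ kills $v_j$.

(b) Multiply on the right by $\xi_j$.

(c) An element of $\mathcal E$ kills $\xi_0\cdots\xi_{p-1}\eta_0\cdots\eta_{q-1}$ exactly when it vanishes on setting these $p+q$ generators to zero. Set them to zero, and renumber the remaining $\xi$'s and $\eta$'s from $0$. By (3), this turns $y_n$ into $y_{n-p-\ell q}$, where $y_m=0$ for $m<0$.

Write $v_{\ell+1}=y_0v_0=\xi_0\eta_0$. Taking $(p,q)=(j,0)$ for $j\le\ell$ and $(p,q)=(1,1)$ for $j=\ell+1$, we get, for $f\in S$,
$$f(y_0,y_1,\dots)\,v_j=0\iff f(y_{-j},y_{1-j},\dots)\,v_0=0\qquad(0\le j\le\ell+1).$$
Hence $fv_j=0$ if and only if $\sigma(f)v_{j+1}=0$, for $0\le j\le\ell$. So $\tau(fv_j)=\sigma(f)v_{j+1}$ is well defined and injective on each summand of $V$. It sends distinct summands into distinct summands, so it is injective on $V$. ∎

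We have $\tau^\ell y_n=y_{n+\ell}\tau^\ell$ and $\tau^\ell v_0=v_\ell$. Also $\tau^\ell v_j=\tau^{j-1}(y_0v_0)=y_{j-1}v_{j-1}$ for $1\le j\le\ell$. These are the relations (2), so
$$[\omega]=\tau^\ell.\tag{4}$$

## 3. The three-term sequence

Let $J_K\subseteq S$ be the ideal generated by

- **(R1)** all coefficients of the products $X_{r_0}X_{r_1}\cdots X_{r_k}$, where $0\le r_0,\dots,r_k<\ell$;
- **(R2)** for each $0\le i<\ell$, all monomials in $y_0,\dots,y_i$ with $k_0+\dots+k_i+1$ factors.

In particular $y_0^{k_0+1}\in J_K$. Each $y_n$ acts on $V^{\otimes k}$ as the sum of its actions on the $k$ tensor factors, so Lemma 1 has three consequences.

**(A)** *$J_Kv_K=0$.*

In each term of the expansion of $X_{r_0}\cdots X_{r_k}v_K$, two of the $k+1$ series act on the same tensor factor, so the term vanishes. For (R2), the variables $y_0,\dots,y_i$ kill $v_j$ when $j>i$. This leaves $k_0+\dots+k_i$ tensor factors, so two of the variables must act on the same one. Their product is zero, being the constant term of some $X_rX_s$.

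**(B)** *For $i\in D(K)$ there is an $S$-linear surjection $W_K\to W_{K_{\{i\}}}$ with $v_K\mapsto v_{K_{\{i\}}}$.*

Apply Lemma 1(b) to one tensor factor $v_i$. In particular, (1) is well defined. We write $\pi:W_K\to W_{K^+}$ for the map with $i=0$, and take $\pi=0$ if $k_0=0$.

**(C)** *The map $T=\tau^{\otimes k}$ restricts to an injection $W_{\rho K}\to W_K$, given by*
$$T(fv_{\rho K})=\frac1{k_0!}\,y_0^{k_0}\sigma(f)\,v_K.\tag{5}$$

Indeed, $T$ is injective and $Ty_n=y_{n+1}T$. The vector $Tv_{\rho K}$ is $v_K$ with every factor $v_0$ replaced by $y_0v_0$. This equals $y_0^{k_0}v_K/k_0!$, because $y_0^2v_0=0$ and $y_0v_j=0$ for $j>0$.

The only computation we need is that (5) respects the ideals.

**Lemma 2.** $y_0^{k_0}\sigma(J_{\rho K})\subseteq J_K$.

*Proof.* It suffices to check the generators of $J_{\rho K}$, and we may work modulo $y_0^{k_0+1}$.

For (R1), note that $\sigma X_r=X_{r+1}$ for $r<\ell-1$, and $\sigma X_{\ell-1}=(X_0-y_0)/z$. So $y_0^{k_0}\sigma(X_{r_0}\cdots X_{r_k})$ is congruent to an integer power of $z$ times a series $y_0^{k_0}X_{s_0}\cdots X_{s_k}$. The coefficients of this series lie in $J_K$.

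A generator (R2) is sent by $\sigma$ to a monomial $\mu$ in $y_1,\dots,y_{i+1}$ with $k_1+\dots+k_{i+1}+1$ factors. If $i+1<\ell$, then $y_0^{k_0}\mu$ is a generator (R2) of $J_K$. If $i+1=\ell$, write
$$\mu=y_\ell^{\,b}\,y_{s_1}\cdots y_{s_c},\qquad0<s_1,\dots,s_c<\ell,\qquad k_0+b+c=k+1 .$$
Consider the coefficient of $z^b$ in $X_0^{k_0+b}X_{s_1}\cdots X_{s_c}$, which is a generator (R1). A term of it that is not divisible by $y_0^{k_0+1}$ takes a positive power of $z$ from at least $b$ of the factors $X_0=y_0+y_\ell z+\cdots$. It therefore takes $y_\ell z$ from exactly $b$ of them, and the constant term from every other factor. So this generator is congruent to $\binom{k_0+b}{b}y_0^{k_0}\mu$, and $y_0^{k_0}\mu\in J_K$. ∎

**Proposition 3.** *The annihilator of $v_K$ in $S$ is $J_K$, and the following sequence is exact:*
$$0\to W_{\rho K}\xrightarrow{\ T\ }W_K\xrightarrow{\ \pi\ }W_{K^+}\to0.\tag{6}$$

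*Proof.* If $k_0>0$, then $J_{K^+}$ has the same generators as $J_K$, except that $y_0^{k_0}$ replaces $y_0^{k_0+1}$. If $k_0=0$, put $J_{K^+}=S$. Since $S=\sigma(S)\oplus y_0S$, in both cases
$$J_{K^+}=J_K+y_0^{k_0}\sigma(S).\tag{7}$$
Grade $S$ by $\deg y_n=n+1$. Both summands in (7) are graded subspaces.

Suppose $fv_K=0$ and $\deg f\le d$. We show that $f\in J_K$ by induction on $d$, for all $K$ at once, and for fixed $d$ by induction on $k_0$. If $d=0$, then $f=0$ because $v_K\ne0$.

Let $d>0$. First, $f\in J_{K^+}$. This is trivial if $k_0=0$. Otherwise it follows from $fv_{K^+}=\pi(fv_K)=0$ and the induction on $k_0$. By (7),
$$f=h+y_0^{k_0}\sigma(g),\qquad h\in J_K,\quad\deg\sigma(g)\le d .$$
Since $\sigma$ raises the degree of every nonconstant monomial, $\deg g<d$. By (A) and (5), $T(gv_{\rho K})=0$, and so $gv_{\rho K}=0$. The induction on $d$ gives $g\in J_{\rho K}$, and Lemma 2 gives $f\in J_K$. Together with (A), this proves the first claim.

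Now the first claim for $K^+$, with (7) and (5), gives
$$\ker\pi=J_{K^+}v_K=y_0^{k_0}\sigma(S)v_K=T(W_{\rho K}).$$
Finally, $\pi$ is surjective by (B) and $T$ is injective by (C). ∎

## 4. Proof of the theorem

For $0\le n\le\ell$, let
$$C_n(K)=\bigoplus_{I\subseteq D(K)\cap\{0,\dots,n-1\}}W_{K_I},$$
graded by $|I|$. Give it the differential (1), with the sum restricted to $i<n$. Its square is zero, because the two orders of adjoining two indices give opposite signs.

Thus $C_0(K)$ is $W_K$ placed in degree $0$. Since $\rho^\ell K=(k_\ell,k_0,\dots,k_{\ell-1})$, the theorem says that $[\omega]^{\otimes k}:C_0(\rho^\ell K)\to C_\ell(K)$ is a *quasi-isomorphism*, that is, a chain map inducing an isomorphism on cohomology.

**Claim.** *For $1\le n\le\ell$, the maps $T$ form a quasi-isomorphism $C_{n-1}(\rho K)\to C_n(K)$.*

Write $C_n(K)=P\oplus Q$, where $P$ collects the summands with $0\notin I$ and $Q$ those with $0\in I$. If $k_0=0$, then $Q=0$. The component $P\to Q$ of the differential is the direct sum of the maps $\pi$.

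The shift $I\mapsto I+1$ matches the summands of $C_{n-1}(\rho K)$ with those of $P$, and $(\rho K)_I=\rho(K_{I+1})$. Summing (6) over the tuples $K_{I+1}$ gives an exact sequence of vector spaces
$$0\to C_{n-1}(\rho K)\xrightarrow{\ T\ }P\xrightarrow{\ \pi\ }Q\to0 .$$
Every $K_{I+1}$ has zeroth entry $k_0$, so $T$ is given by the same formula (5) on every summand. The shift preserves the signs in (1), and $\pi T=0$. Hence $T:C_{n-1}(\rho K)\to C_n(K)$ is an injective chain map.

Its cokernel is $\bar P\oplus Q$, where $\bar P=P/\operatorname{im}T$, and now $\pi:\bar P\to Q$ is bijective. This complex has no cohomology. Indeed, given a cocycle $(a,b)$, subtract the coboundary of $(\pi^{-1}b,0)$. The result is a cocycle $(a',0)$, so $\pi a'=0$ and $a'=0$. The long exact cohomology sequence proves the Claim.

Apply the Claim $\ell$ times:
$$C_0(\rho^\ell K)\xrightarrow{\ T\ }C_1(\rho^{\ell-1}K)\xrightarrow{\ T\ }\cdots\xrightarrow{\ T\ }C_\ell(K).$$
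The composite is a quasi-isomorphism, and by (4) it equals $(\tau^\ell)^{\otimes k}=[\omega]^{\otimes k}$. This proves the theorem. ∎

## 5. The basis theorem as a by-product

This section is not needed for the theorem. Let $\mathcal B_K$ be the set of *admissible* monomials $\prod y_n^{a_n}$, namely those with
$$a_0+\dots+a_i\le k_0+\dots+k_i\quad(0\le i<\ell),\qquad a_n+\dots+a_{n+\ell}\le k\quad(n\ge0).$$

**Corollary** (Primc [P1, P2]). *The vectors $\mu v_K$, for $\mu\in\mathcal B_K$, form a basis of $W_K$.*

*Proof.* Separating the cases $a_0<k_0$ and $a_0=k_0$ gives
$$\mathcal B_K=\mathcal B_{K^+}\sqcup y_0^{k_0}\sigma(\mathcal B_{\rho K}),$$
where $\mathcal B_{K^+}=\emptyset$ if $k_0=0$. The space $W_K\cong S/J_K$ is bigraded by the degree $d$ and the number $N$ of factors. The components with $N=0$ are trivial to check. For $N>0$, the sequence (6) restricts to
$$0\to W_{\rho K}[d-N,\,N-k_0]\to W_K[d,N]\to W_{K^+}[d,N]\to0 .$$
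By induction on $d$ and then on $k_0$, the admissible monomials give bases of the two outer terms. By (5) and the decomposition of $\mathcal B_K$, they give a basis of the middle term. ∎
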